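\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=2pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\kk}{\Bbbk}
\newcommand{\nq}{\mathfrak n_Q}
\newcommand{\sq}{\mathfrak s_Q}
\newcommand{\sa}{\mathfrak s_A}
\newcommand{\hh}{\mathfrak h}
\newcommand{\pp}{\mathcal P}
\newcommand{\GQ}{\mathcal G_Q}
\newcommand{\df}{\operatorname{def}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\sn}[1]{\langle #1\rangle}

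\title[Closed two-forms and quivers]{Closed two-forms of maximal rank on
Lie groups associated with acyclic quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the largest rank of a closed left-invariant two-form on the
positive and on the full path Lie group of every finite acyclic quiver.
Zheng's symplectic criteria decide when this rank equals the dimension.
For the nilpotent group, the answer is a formula of Tutte--Berge type on a
graph of paths, with two further obstructions caused by parallel arrows.
For the solvable group, it is a closed formula in path counts, which also
holds for quivers with relations whose algebra is a piecewise domain.
The proof extends Coll's index formula from posets to these algebras and
shows that Zheng's forest-matching bound is always attained.
\end{abstract}
\maketitle

\section{Introduction}

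Closed left-invariant two-forms govern the homogeneous symplectic geometry
of a Lie group. On a simply connected solvable group, such a form of rank
$2r$ descends to an invariant symplectic form on a homogeneous space of
dimension $2r$, and every symplectic homogeneous space yields such a form
by pullback; see \cite{Chu}. The largest rank is therefore the largest
dimension of a symplectic homogeneous space of the group. We call the
smallest corank of a closed two-form on a Lie algebra $\mathfrak g$ its
\emph{defect} $\df\mathfrak g$. It vanishes exactly when $\mathfrak g$ is
symplectic. Computing it means finding the generic rank of a
skew-symmetric matrix in which one parameter may occupy many entries, so
that terms of a Pfaffian can cancel.

A finite acyclic quiver $Q$ gives two simply connected Lie groups: the
nilpotent positive path Lie group $N_Q=1+\mathbb RQ_{\ge1}$ and the
solvable full path Lie group $S_Q=(\mathbb RQ)^\times_0$. Write $\nq$ and
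$\sq$ for their Lie algebras. Mizoguchi and Tamaru \cite{MT} introduce
$\nq$ in the study of Ricci solitons. Mizoguchi \cite{Mizoguchi} decides
symplecticity in the two-step case, using the theorem of Pouseele and Tirao
\cite{PT} on graph Lie algebras. Zheng \cite[Theorems 1 and 2]{Zheng}
classifies all quivers with $\df\nq=0$ and all quivers with $\df\sq=0$.
The former have no path of length four, and the latter are oriented
forests. We compute both defects for every $Q$.

The first result uses a graph $\GQ$ on the set $\pp$ of non-trivial paths
(Definition~\ref{def:graph}). To a connected induced subgraph $K$ we attach
the least integer $\delta(K)$ that has the parity of $|K|$ and is at least
the number of disjoint \emph{singular sets} that fit in $K$. Singular sets
are of two explicit kinds, coming from an odd number of parallel arrows or
from two consecutive double arrows (Definition~\ref{def:singular}).

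\begin{maintheorem}[Theorem~\ref{thm:nil}]\label{main:nil}
For every finite acyclic quiver $Q$,
\[
 \df\nq=\max_{C\subseteq\pp}\Bigl(\sum_K\delta(K)-|\pp\setminus C|\Bigr),
\]
where $K$ runs through the connected components of the subgraph of $\GQ$
induced on $C$. If $Q$ has no parallel arrows, the largest rank of a closed
left-invariant two-form on $N_Q$ is twice the matching number of $\GQ$.
\end{maintheorem}

In the solvable case we allow relations. Let $A$ be a quotient of the path
algebra that is a piecewise domain (Definition~\ref{def:pwd}), and let
$\sa$ be its Lie algebra. All path algebras and all incidence algebras of
finite posets qualify. Put
\[
 \mu(A)=\sum_{v\in Q_0}\min\{\dim Ae_v,\ \dim e_vA\}.
\]
Let $k(A)$ be the number of \emph{balanced} sets, that is, of nonempty
connected sets $X$ of vertices with
$\sum_{u\notin X}\dim e_uAe_v=\sum_{u\notin X}\dim e_vAe_u$ for all
$v\in X$.

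\begin{maintheorem}[Theorem~\ref{thm:full}]\label{main:full}
The largest rank of a closed two-form on $\sa$ is
\[
 2\mu(A)-2\lceil k(A)/2\rceil ,
\]
and the largest rank of an exact two-form is $2\mu(A)-2k(A)$. In
particular, $\sa$ is symplectic if and only if $k(A)$ is even and
$\dim A=2\mu(A)-k(A)$.
\end{maintheorem}

For a path algebra, $\mu$ and $k$ are computed in $O(|Q_0|+|Q_1|)$
arithmetic operations. The statement on exact forms gives the index of
$\sa$. For incidence algebras it is a recent theorem of Coll \cite{CollA},
who introduces balanced subsets of posets; the index of the nilpotent part
is found by Coll, Mayers and Russoniello \cite{CMR}. Coll
\cite[Section 2.2]{CollC} also deduces the diagonal parts of a generic
stabilizer. In those papers every space $e_uAe_v$ has dimension at most
one, which excludes quivers having two paths with the same ends. In place
of their recursive reductions, we separate left from right multiplication
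(Lemma~\ref{lem:separation}) and then compare eigenvalues.

Zheng approaches $\sq$ through the generic rank $\gamma(Q)$ of an exact
form on $\nq\times\sq$. It is bounded by a combinatorial forest-matching
number $\rho(Q)$, and the two numbers equal $|\pp|$ for the same quivers
\cite[Section 5]{Zheng}. We show that they always agree.

\begin{maintheorem}[Theorem~\ref{thm:rho}]\label{main:rho}
Every finite acyclic quiver satisfies
$\gamma(Q)=\rho(Q)=2\mu-|Q_0|-k$, where $\mu$ and $k$ refer to the path
algebra.
\end{maintheorem}

Section~\ref{sec:prelim} fixes the notation and proves four lemmas on
generic rank. Section~\ref{sec:nil} treats $\nq$, and
Section~\ref{sec:full} treats $\sa$; they are independent of each other.
Section~\ref{sec:comparison} proves Theorem~\ref{main:rho} and gives
examples.

\section{Preliminaries and generic rank}\label{sec:prelim}

We work over a field $\kk$ of characteristic zero. A statement holds for
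\emph{generic} elements of a vector space if it holds on a nonempty Zariski
open subset. Finitely many generic conditions can be imposed at once, and
the largest rank in a linear space of matrices is unchanged by field
extension.

\subsection{Quivers, algebras and closed forms}
Let $Q=(Q_0,Q_1,s,t)$ be a finite acyclic quiver with $n$ vertices. Paths
are composed from left to right, and $e_v$ is the trivial path at $v$.
Write $u\le v$ if there is a path from $u$ to $v$, and fix a strictly
increasing function $\tau\colon Q_0\to\mathbb Z$. For $X\subseteq Q_0$ put
$e_X=\sum_{v\in X}e_v$.

Let $A$ be the quotient of $\kk Q$ by an ideal contained in
$\kk Q_{\ge2}$. Then $A=\hh\oplus J$, where $\hh$ is spanned by the $e_v$
and $J$ by the non-trivial paths. The commutator makes $A$ a Lie algebra
$\sa$. For $A=\kk Q$ we have $\sa=\sq$ and $J=\nq$. An alternating form
$\omega$ on a Lie algebra is closed if
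\begin{equation}\label{eq:closed}
 \omega([x,y],z)+\omega([y,z],x)+\omega([z,x],y)=0 .
\end{equation}
The exact forms are $B_\lambda(x,y)=\lambda([x,y])$, with $\lambda$ a
linear form.

\begin{definition}\label{def:pwd}
Following \cite{GS}, we call $A$ a \emph{piecewise domain} if $xy\ne0$ for
all nonzero $x\in e_uAe_v$ and $y\in e_vAe_w$ and all vertices $u,v,w$.
\end{definition}

\subsection{Forms of maximal rank}
The first lemma is classical; compare \cite{Flanders}. The second is a
quantitative version of \cite[Lemma 2.19]{Zheng}.

\begin{lemma}\label{lem:maxrank}
Let $M$ have maximal rank in an affine space of bilinear forms on
$V\times W$. If $M(x,W)=0$ and $M(V,y)=0$, then $M'(x,y)=0$ for every $M'$
in the space.
\end{lemma}
\begin{proof}
Border a largest nonsingular submatrix of $M$ with the row $x$ and the
column $y$. The corresponding minor of $M+t(M'-M)$ vanishes identically,
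and its coefficient of $t$ is a nonzero multiple of $M'(x,y)$.
\end{proof}

\begin{lemma}\label{lem:completion}
Let $\eta$ be an alternating form on $V$, and let $N\subseteq V$ be a
subspace. There is an alternating form $\beta$ with $N\subseteq\rad\beta$
and $\dim\rad(\eta+\beta)\le\dim(N\cap\rad\eta)+1$.
\end{lemma}
\begin{proof}
Choose $\beta$ so that $\eta+\beta$ has maximal rank. By
Lemma~\ref{lem:maxrank}, every alternating form on $V/N$ vanishes on the
image of $\rad(\eta+\beta)$. This image therefore has dimension at most
one. Finally, $N\cap\rad(\eta+\beta)=N\cap\rad\eta$.
\end{proof}

\subsection{Generic linear forms on a piecewise domain}
Here $A$ is a piecewise domain. The next lemma is a standard property of
$1$-generic matrices in the sense of \cite{Eisenbud}.

\begin{lemma}\label{lem:hankel}
Fix $0\ne w\in e_iAe_j$ and subspaces $V\subseteq Ae_i$, $W\subseteq e_jA$.
For generic $\lambda$, the form $\lambda(xwy)$ on $V\times W$ has rank
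$\min\{\dim V,\dim W\}$.
\end{lemma}
\begin{proof}
Otherwise there are nonzero kernel vectors $x$ and $y$ on the two sides,
and Lemma~\ref{lem:maxrank} gives $xwy=0$. But $(e_ux)w(ye_v)\ne0$ as soon
as $e_ux$ and $ye_v$ are nonzero.
\end{proof}

The following lemma rules out cancellation between the two terms of a
commutator. It is used for both families.

\begin{lemma}\label{lem:separation}
Fix a two-sided ideal $I\subseteq J$ of $A$, and let $\lambda$ be generic.
If $x,x'\in J$ satisfy $\lambda(xw)=\lambda(wx')$ for all $w\in I$, then
$\lambda(xI)=\lambda(Ix')=0$.
\end{lemma}
\begin{proof}
Fix a basis of each $e_iIe_j$. Choose $\lambda$ so that, for every basis
element $w\in e_iIe_j$, the form $\lambda(awb)$ on $Je_i\times e_jJ$ has
the rank given by Lemma~\ref{lem:hankel}. Put
$f(w)=\lambda(xw)=\lambda(wx')$ and suppose $f\ne0$. Take a basis element
$w\in e_iIe_j$ with $f(w)\ne0$ and $\tau(j)-\tau(i)$ as large as possible.
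For $a\in Je_i$ and $b\in e_jJ$, maximality gives
\[
 \lambda(xe_i\,w\,b)=f(wb)=0,\qquad \lambda(a\,w\,e_jx')=f(aw)=0 .
\]
Since $f(w)\ne0$, both $xe_i$ and $e_jx'$ are nonzero. The form
$\lambda(awb)$ thus has a kernel on both sides, a contradiction.
\end{proof}

\section{Closed two-forms on \texorpdfstring{$\nq$}{nQ}}\label{sec:nil}

We first describe the closed forms and read off a lower bound for the
defect. We then construct a set $C$ attaining it from the support of a
generic radical. The model is the description of the Gallai--Edmonds
decomposition by the Tutte matrix; see \cite{Geelen} and \cite{LP}. There
the entries are independent, and our work consists in handling repeated
entries. Throughout this section we may assume that $\kk$ is algebraically
closed.

For a set $E$ of paths, $\sn E$ is its span and $x_E$ is the part of a
vector $x$ supported on $E$. The subsets $E_v^-$ and $E_v^+$ consist of the
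paths ending and starting at $v$. Products of sets of paths are sets of
concatenations. The \emph{midpoint} of a path $ab$ of length two is $t(a)$.

\subsection{The graph of paths and the obstructions}

\begin{definition}\label{def:graph}
A \emph{bundle} is the set of all arrows from one vertex to another,
provided that it has at least two elements. In the graph $\GQ$ on $\pp$,
distinct paths $p,q$ are adjacent in the following cases.
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item One of $pq$ and $qp$ is a path.
\item Both are arrows, or one has length two and the other is an arrow
incident to its midpoint.
\item $\{p,q\}$ is $\{abc,b'\}$ or $\{ab,b'c\}$, where $a,c$ are arrows and
$b,b'$ belong to one bundle, possibly with $b=b'$.
\end{enumerate}
\end{definition}

For a bundle $F$ and arrows $a,c$, we call the sets $F$, $aF$, $Fc$ and
$aFc$ \emph{slices}, and we identify their spans with $\sn F$.

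\begin{proposition}\label{prop:closed}
Let $\omega$ be a closed two-form on $\nq$.
\begin{enumerate}
\item $\omega(p,q)=0$ unless $p$ and $q$ are adjacent in $\GQ$.
\item There is a linear form $\lambda$ with $\omega(p,q)=\lambda(pq)$
whenever $pq$ is a path. For each slice $aFc$ there is an alternating form
$\Theta_{ac}$ on $\sn F$ with
$\omega(abc,b')=\omega(ab',bc)=\Theta_{ac}(b,b')$.
\end{enumerate}
Conversely, any choice of $\lambda$ and of the $\Theta_{ac}$ defines a
closed form, taken to be zero on the remaining pairs of paths. So does
$\omega(ab,a')=S(a,a')$, for a fixed arrow $b$ and a symmetric form $S$ on
the span of the arrows ending at $s(b)$. The same holds with arrows
reversed.
\end{proposition}
\begin{proof}
If $x,y,z\in\pp$ and $xyz$ is a path, then \eqref{eq:closed} reads
$\omega(xy,z)=\omega(x,yz)$. This defines $\lambda$.

Suppose that $p,q$ do not concatenate in either order. Split $p=xy$ at an
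internal vertex other than $s(q)$ and $t(q)$, if there is one. Then
$[y,q]=[q,x]=0$, so $\omega(p,q)=0$, as in \cite[Lemma 3.1]{Zheng}. Thus
$\omega(p,q)\ne0$ forces each internal vertex of either path to be an end
of the other. By acyclicity, the pair is then of type (E2), or it is
$\{abc,b'\}$ or $\{ab,b'c\}$ with $b,b'$ parallel or equal.
Equation~\eqref{eq:closed} for $(a,b',bc)$ and $(ab,c,b')$ reads
\[
 \omega(ab',bc)=\omega(abc,b')=-\omega(ab,b'c).
\]
Hence $\omega(abc,b')$ is alternating in $b,b'$, and all these values
vanish unless $b$ lies in a bundle. This proves (i) and (ii).

For the converse, $B_\lambda$ is closed. For the form given by one
$\Theta_{ac}$, the only triples of paths with a nonzero term in
\eqref{eq:closed} are, up to order, those just used. For the form given by
$S$, they are the triples $(a,b,a')$, for which \eqref{eq:closed} is the
symmetry of $S$.
\end{proof}

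\begin{definition}\label{def:singular}
Let $K$ be a connected induced subgraph of $\GQ$. For $\Sigma\subseteq K$,
let $N(\Sigma)$ be the set of its neighbors in $K$. We call $\Sigma$
\emph{singular} in the following two cases.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $(\Sigma,N(\Sigma))$ is $(aFc,F)$, $(aF,Fc)$ or $(Fc,aF)$, where $F$
is a bundle of odd size.
\item There are bundles $F,F'$ of size two with $t(F)=s(F')$, and sets of
arrows $U\supseteq F$, $V\supseteq F'$, $U'$, $V'$, such that
\[
 \Sigma=FV\cup UF',\quad N(\Sigma)=U'F\cup F'V',\quad
 |U'|=|V|-1,\quad |V'|=|U|-1,
\]
all the indicated products being paths.
\end{enumerate}
Let $\sigma(K)$ be the largest number of pairwise disjoint singular subsets
of $K$. Let $\delta(K)$ be the one of $\sigma(K)$ and $\sigma(K)+1$ that
has the parity of $|K|$.
\end{definition}

For $C\subseteq\pp$ put $\Delta(C)=\sum_K\delta(K)-|\pp\setminus C|$, where
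$K$ runs through the components of the induced graph $\GQ[C]$. Note that
$\Delta(C)\equiv|\pp|\pmod2$.

\begin{lemma}\label{lem:lower}
For every $C\subseteq\pp$ we have $\df\nq\ge\Delta(C)$.
\end{lemma}
\begin{proof}
Let $\omega$ be a generic closed form. Deleting one path changes the corank
by one, and $\sn C$ is the orthogonal sum of the spaces $\sn K$. The corank
on $\sn K$ has the parity of $|K|$. It therefore suffices to find, for each
singular $\Sigma$, a nonzero vector of $\sn\Sigma$ orthogonal to
$N(\Sigma)$.

In case (a), the pairing is an alternating matrix of odd order. In case
(b), write $\Theta_{ax}=\theta_{ax}\epsilon$ for $a\in U'$ and $x\in V$,
where $\epsilon$ is a fixed nonzero alternating form on $\sn F$. The kernel
of the generic matrix $(\theta_{ax})$ is spanned by a vector
$\zeta\in\sn V$ of full support. In the same way $F'$ gives
$\zeta'\in\sn U$. Then $(\zeta'\zeta)_\Sigma$ is the required vector.
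\end{proof}

\subsection{The support of a generic radical}
From now on $\omega$ is a generic closed form, with parameters $\lambda$
and $\Theta_{ac}$. Write $\omega[E,E']$ for its submatrix with rows $E$ and
columns $E'$. Each such submatrix has maximal rank among closed forms, so
Lemma~\ref{lem:maxrank} applies to it. The \emph{support} of a subspace is
the set of paths occurring in its elements. The support of a left kernel
consists of the rows whose deletion preserves the rank. It is therefore
independent of the generic form $\omega$, and likewise for right kernels.

Let $Z=[\nq,\nq]\cap\rad\omega$ be the left kernel of
$\omega[\pp\setminus Q_1,\pp]$, and let $R$ be its support. Let $Y$ be the
right kernel of $\omega[R,\pp]$, and let $C$ be its support. Fix $z\in Z$
and $y\in Y$ with supports exactly $R$ and $C$. By
Lemma~\ref{lem:maxrank},
\begin{equation}\label{eq:first}
 \omega'(Z,Y)=0\quad\text{for every closed form }\omega'.
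\end{equation}

\begin{lemma}\label{lem:support}
The following assertions hold.
\begin{enumerate}
\item $R\subseteq C$, and both sets are closed under extending a path and
under replacing an arrow by a parallel arrow.
\item $zy=yz$.
\item If $p\in R$ has length two, no arrow adjacent to $p$ in $\GQ$
lies in $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $Z\subseteq Y$, so $R\subseteq C$. As $\omega$ runs through all
closed forms with $\dim Z$ minimal, the spaces $Z$ span a subspace stable
under the automorphisms of $\kk Q$. Rescaling the arrows shows that this
subspace is spanned by paths. Since $Z$ varies algebraically with such
$\omega$, it equals $\sn R$. The same argument then applies to $\sn C$. To
obtain (i), use the permutations of parallel arrows and the inner
automorphisms $p\mapsto(1+x)p(1-x)=p+xp-px$ for $x\in\pp$.

Assertion (ii) is \eqref{eq:first} for exact forms.

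Let $ab\in R$ have midpoint $v$. For the forms given by $S$ in
Proposition~\ref{prop:closed}, equation~\eqref{eq:first} says that the
vectors $(z_{a'b})_{a'}\ne0$ and $(y_{a'})_{a'}$, indexed by the arrows
ending at $v$, are orthogonal for every symmetric form. So the second
vector is zero. Together with the reversed argument, this shows that no
arrow incident to $v$ lies in $C$. If $abc$ is a path of length three, its
coefficient in (ii) gives $z_{ab}y_c=y_az_{bc}=0$, so $c\notin C$. Arrows
preceding $ab$ are treated in the same way.
\end{proof}

Let $T$ be the set of vertices $v$ for which $R_v^-$ and $R_v^+$ are both
nonempty. The next lemma locates all edges of type (E1) between $R$ and
$C$.

\begin{lemma}\label{lem:T}
No two vertices of $T$ are comparable. If $R_v^-$ and $C_v^+$ are both
nonempty, or if $C_v^-$ and $R_v^+$ are both nonempty, then $v\in T$ and
$C_v^\pm=R_v^\pm$.
\end{lemma}
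\begin{proof}
Let $\widetilde R$ consist of the paths in $R$ joined to $C$ by no edge of
type (E3). Define $\widetilde C\subseteq C$ by exchanging $R$ and $C$. For
an edge $\{abc,b'\}$, the arrow $b'$ is adjacent to $ab$ and to $bc$. For
an edge $\{ab,b'c\}$, each arrow of either path is adjacent to the other
path. By Lemma~\ref{lem:support}(iii), proper extensions of paths in $R$
therefore lie in $\widetilde R$, and proper extensions of paths in $C$ lie
in $\widetilde C$. The same lemma excludes edges of type (E2) between $R$
and $C$. Hence $\omega=B_\lambda$ on $\widetilde R\times C$ and on
$R\times\widetilde C$. Lemma~\ref{lem:separation}, applied to the ideals
$\sn{\widetilde R}$ and $\sn{\widetilde C}$, gives
\[
 \lambda(\widetilde Ry)=\lambda(y\widetilde R)
 =\lambda(z\widetilde C)=\lambda(\widetilde Cz)=0 .
\]
By Lemma~\ref{lem:hankel} with $w=e_v$, it follows that
\begin{equation}\label{eq:count}
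 |C_v^\pm|>|\widetilde R_v^\mp|,\qquad |R_v^\pm|>|\widetilde C_v^\mp|,
\end{equation}
each inequality holding whenever its left side is nonzero.

Let $T_1$ and $T_2$ be the sets of vertices satisfying the first and the
second hypothesis of the lemma. Both contain $T$, and reversing the arrows
exchanges them. If $v<w$ lay in $T_1$, extension by a path from $v$ to $w$
would give
\[
 |R_v^-|>|\widetilde C_v^+|\ge|C_w^+|>|\widetilde R_w^-|\ge|R_v^-| .
\]
So a path meets each of $T_1$ and $T_2$ at most once. Consequently no terms
cancel in $zy$ or in $yz$, and $zy=yz$ gives $RC=CR$.

Let $pq=q'p'$ with $p,p'\in R$ and $q,q'\in C$. These factorizations break
at vertices $v\in T_1$ and $v'\in T_2$. It suffices to prove $v=v'$, for
then $q$ and $q'$ lie in $R$. If $v<v'$, then $q'$ extends $p$ and
$p'\in C$, so $v'\in T_1$, which is impossible.

Suppose $v'<v$, and write $p=q'\pi$ and $p'=\pi q$. Every path in
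$C_{v'}^-\pi q$ lies in $CR=RC$, and its factorization in $RC$ must break
at $v$. Thus $C_{v'}^-\pi\subseteq R$, and similarly
$\pi C_v^+\subseteq R$. Put $g=|C_v^+|$ and $g'=|C_{v'}^-|$. After
reversing the arrows if necessary, $g'\ge g$. By \eqref{eq:count}, some
path in $C_{v'}^-\pi$ is outside $\widetilde R$. It has a proper initial
segment in $C$, so its length is not two, by Lemma~\ref{lem:support}(iii).
It is therefore $abc$, with $b$ in a bundle $F\subseteq C$. If $\pi=c$,
then $bc\in C_{v'}^-\pi\subseteq R$, contrary to
Lemma~\ref{lem:support}(iii). Hence $\pi=bc$.

Let $F'$ be the set of arrows parallel or equal to $c$. If $g'=1$, then
$g=g'$, and the reversed argument shows that $F'$ is a bundle. In all cases
$g'|F'|\ge2$. The set $C_{v'}^-FF'\subseteq R$ therefore has
$g'|F'||F|\ge g+|F|$ elements. Their starting vertices are below $v'$ and
so are not in $T_2$. Hence their only neighbors in $C$ lie in
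$C_v^+\cup F$. In these rows, the entries of the $g$ columns $C_v^+$ are
distinct parameters, which do not occur in the columns $F$. These $g$
columns are thus linearly independent modulo the columns $F$. Now
$\omega(R,y)=0$ forces $y$ to vanish on $C_v^+$, a contradiction.
\end{proof}

\subsection{The remaining blocks}
Call a path of $R$ \emph{anchored} if it starts or ends in $T$. By the last
two lemmas, an unanchored path of $R$ is joined to $C$ only by edges of
type (E3). Let $Z_0$ be the space of vectors that are supported on
unanchored paths of $R$ and are orthogonal to $C$.

\begin{lemma}\label{lem:unanchored}
The space $Z_0$ has a basis of vectors with disjoint supports. Each support
is an isolated vertex of $\GQ[C]$ or a singular set in a component of
$\GQ[C]$.
\end{lemma}
\begin{proof}
The support $E$ of $Z_0$ is stable under permutations of parallel arrows.
Decompose $\omega[E,C]$ into blocks according to the components of the
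bipartite graph that $\GQ$ defines between the rows $E$ and the columns
$C$. Consider a block with at least one edge, with rows $\Sigma$ and
columns $N(\Sigma)$. Its left and right kernels both have full support, the
latter because of $y$. We must show that $\Sigma$ is singular and that the
left kernel is a line.

\emph{The shape of the block.} Suppose that the rows have length two. If a
column had neighbors in $E$ both ending and starting at its midpoint, these
would be anchored. Hence all rows of the block have the same midpoint $v$.
The columns form slices $aF$ with $t(F)=v$ and slices $Fc$ with $s(F)=v$.
Let $H$ be the graph whose vertices are these bundles $F$, with an edge
$FF'$ whenever $FF'\subseteq\Sigma$. It is connected. For a vertex $F$, put
$m_F=|F|$, let $d_F$ be its degree, and let $\alpha_F\ge1$ be the number of
its column slices. The rows not belonging to an edge of $H$ form slices
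$Fx$ or $xF$; let $h_F$ be their number at $F$. Then $h_F+d_F\ge1$. Each
$\Theta_{ac}$ occurs at most once in the block. If the rows have length
three, the columns form a single bundle $F$. The matrix then has the same
shape, with one vertex and $\alpha_F=1$, and we treat it as part of that
case.

\emph{A dimension count.} Take left and right kernel vectors of full
support, and apply Lemma~\ref{lem:maxrank} to the forms given by a single
$\Theta_{ac}$. For each $F$, all $F$-slices of both vectors lie on one line
$\kk\xi_F\subseteq\sn F$. The right kernel vector thus lies in a variety of
dimension $\sum_F(m_F+\alpha_F-1)$. Fix a point of this variety with
nonzero slices, and let the $\Theta_{ac}$ vary. On the rows of an edge
$FF'$, the image of the point runs through all linear forms vanishing on
$\xi_F\otimes\xi_{F'}$. On each remaining row slice, it runs through all
linear forms vanishing on $\xi_F$. These choices are independent. Counting
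the dimension of the set of pairs (matrix, kernel vector), we find that the
dimension $k_r$ of the generic right kernel satisfies
\[
 k_r\le\sum_F\bigl(m_F+\alpha_F-1-h_F(m_F-1)\bigr)
 -\sum_{FF'}(m_Fm_{F'}-1).
\]
The left kernel vector is a multiple of $\xi_F\otimes\xi_{F'}$ on each edge
and of $\xi_F$ on each remaining row slice. A fixed vector of this kind
imposes $m_F-1$ independent conditions for each column slice. The dimension
$k_l$ of the left kernel therefore satisfies
\[
 k_l\le\sum_F\bigl(m_F-1+h_F-\alpha_F(m_F-1)\bigr)+|E(H)| .
\]
Adding the two bounds gives
\begin{align*}
 2\le k_l+k_r\le{}&2\bigl(|V(H)|-|E(H)|\bigr)
 -\sum_F(m_F-2)(\alpha_F+h_F+2d_F-2)\\
 &-\sum_{FF'}(m_F-2)(m_{F'}-2).
\end{align*}
The first term is at most two, and all subtracted terms are nonnegative.
Hence $k_l=k_r=1$, the graph $H$ is a tree, and each $F$ has $m_F=2$ or
$(\alpha_F,h_F,d_F)=(1,1,0)$.

\emph{One vertex.} If $H$ is a single vertex with $m_F=2$, the block is a
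tensor product $\theta\otimes\epsilon$ with $\epsilon$ nonsingular of order
two. Its kernels have even dimension, which is excluded. So the block is
one generic alternating matrix, necessarily of odd order. This is case (a).

\emph{Several vertices.} Now all $m_F$ equal two. Let $F,F'$ be vertices of
$H$ with $t(F)=v=s(F')$; we claim that $FF'$ is an edge. Unanchored rows
start at $s(F)$ and end at $t(F')$. By Lemma~\ref{lem:T}, no path of $C$
ends at $s(F)$ or starts at $t(F')$. Moreover, no arrow at $v$ lies in $C$.
So all neighbors of $FF'$ in $C$ are columns of the block. As $k_r=1$,
there are $0\ne w\in\sn{FF'}$ and $w'\in\sn\Sigma$ with
$\omega(w-w',C)=0$. In particular $\omega(w,Y)=0$. By the definition of
$Y$, this means $w\in\sn R+\rad\omega$, and so $w\in\sn R+Z=\sn R$. Then
$w-w'\in Z_0$, whence $FF'\subseteq E$. This proves the claim. The tree $H$
is complete bipartite, and hence a star.

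Let $F$ be a leaf with neighbor $F'$; by symmetry assume $t(F)=v$. Let $FV$
be the rows beginning in $F$, and $U'F$ the columns ending in $F$. Thus
$|V|=h_F+2$ and $|U'|=\alpha_F$. Write $\Theta_{ax}=\theta_{ax}\epsilon$.
The left kernel vector is $\xi_F\otimes\zeta$ on $FV$, with
$\theta\zeta=0$, so $\alpha_F<h_F+2$. The right kernel vector gives a
nonzero solution of $\sum_a\phi_a\theta_{ax}=0$ for $x\in V\setminus F'$,
so $h_F<\alpha_F$. Hence $|U'|=|V|-1$, and the line
$\kk\xi_{F'}=\kk\zeta_{F'}$ is determined by the kernel of $\theta$. Two
leaves at $F'$ would have independent generic matrices $\theta$, giving
different lines. Thus $H$ is a single edge, both ends are leaves, and we
are in case (b).
\end{proof}

\begin{lemma}\label{lem:anchored}
Let $v\in T$, and let $K$ be the component of $\GQ[R]$ containing
$R_v^-\cup R_v^+$. The radical of $\omega|_{\sn K}$ is
$\kk z_K\oplus(Z_0\cap\sn K)$, and $K$ is a component of $\GQ[C]$.
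\end{lemma}
\begin{proof}
We list the neighbors in $C$ of a path $p\in R_v^-$; the case of $R_v^+$ is
symmetric. By Lemma~\ref{lem:T}, those of type (E1) form $R_v^+$. If
$p=abc$ had a neighbor $b'\in C$ of type (E3), then
$b'c\in C_v^-=R_v^-$, contrary to Lemma~\ref{lem:support}(iii). So any
further neighbor has length two, as does $p$. It either has midpoint $v$ or
ends at the midpoint $w$ of $p$. In the latter case it is not in $R$, since
$C_w^+\ne\varnothing$ and $w\notin T$. For a path in $R$ of length two with
midpoint $v$, all neighbors in $C$ lie in $R_v^-\cup R_v^+$. Thus $K$
consists of $R_v^-\cup R_v^+$ and of unanchored paths with midpoint $v$,
and the latter have no neighbor in $C\setminus K$.

The vector $z_K$ lies in the radical of $\omega|_{\sn K}$. By
Lemma~\ref{lem:maxrank}, it commutes with every other vector $x$ of this
radical. That is, $z_{R_v^-}\,x_{R_v^+}=x_{R_v^-}\,z_{R_v^+}$. This is an
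equality of decomposable tensors, so $x$ agrees with a multiple of $z$ on
$R_v^-\cup R_v^+$. The first assertion follows.

Suppose that $K$ has a neighbor in $C\setminus R$. Then there are slices
$P\subseteq R_v^-\cup R_v^+$ and $P'\subseteq C\setminus R$ with
$\{P,P'\}=\{aF,Fc\}$. Since $F\cap C=\varnothing$ and $z_{P'}=0$,
equation~\eqref{eq:first} for the forms given by $\Theta_{ac}$ shows that
the projection of $Y$ to $\sn{P'}$ is the line $\kk z_P\subseteq\sn F$. By
the first assertion, this line is determined by $\omega[K,K]$.

Let $Y'$ be the right kernel of $\omega[R\setminus K,C\setminus K]$. Since
$\omega[R\setminus K,K]=0$, restriction maps $Y$ to $Y'$. This map is onto.
Indeed, $y'\in Y'$ satisfies
$\omega(z_K,y')=-\omega(z_{R\setminus K},y')=0$, and it is orthogonal to
$Z_0$. It is thus orthogonal to the radical of $\omega|_{\sn K}$, and
adding a vector of $\sn K$ makes it orthogonal to $K$. So the same line is
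also determined by $\omega[R\setminus K,C\setminus K]$.

These two matrices have no parameter in common. The values of $\lambda$ in
the first belong to paths through $v$, and those in the second to paths
through other vertices of $T$. A form $\Theta$ in the first has both of its
slices of length two in $K$, and its bundle outside $C$. The line is
therefore independent of the generic form $\omega$. But $\sn K$ is stable
under the group $GL(\sn F)$ of automorphisms of $\nq$, and the line depends
equivariantly on $\omega$. As $|F|\ge2$, no line is invariant. This
contradiction proves the second assertion.
\end{proof}

\begin{theorem}\label{thm:nil}
For every finite acyclic quiver, $\df\nq=\max_{C\subseteq\pp}\Delta(C)$. If
$Q$ has no parallel arrows, the largest rank of a closed two-form on $\nq$
is twice the matching number of $\GQ$.
\end{theorem}
\begin{proof}
Keep the sets $R$ and $C$ constructed above, and let $Z'$ be the left
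kernel of $\omega[R,C]$. The matrices $\omega[R,C]$ and $\omega[R,\pp]$
have the same right kernel $Y$, so
$\dim Z=\dim Z'-|\pp\setminus C|$. The space $Z'$ is the direct sum of the
spaces $Z'\cap\sn K$ over the components $K$ of $\GQ[C]$.

If $K$ contains no anchored path, this summand is $Z_0\cap\sn K$, and its
dimension is at most $\delta(K)$ by Lemma~\ref{lem:unanchored}. Otherwise,
by Lemma~\ref{lem:anchored}, it is the radical of $\omega|_{\sn K}$. Its
dimension is then at most $\sigma(K)+1$ and has the parity of $|K|$, so it
is again at most $\delta(K)$. Hence $\dim Z\le\Delta(C)$.

Forms whose radical contains $[\nq,\nq]$ are closed, so
Lemma~\ref{lem:completion} gives $\df\nq\le\Delta(C)+1$. Both $\df\nq$ and
$\Delta(C)$ have the parity of $|\pp|$. Thus $\df\nq\le\Delta(C)$, and
Lemma~\ref{lem:lower} proves the formula.

Without parallel arrows there are no singular sets, and $\sum_K\delta(K)$
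counts the odd components of $\GQ[C]$. By the Tutte--Berge formula
\cite{LP}, the maximum of $\Delta(C)$ is then the number of vertices missed
by a maximum matching.
\end{proof}

\section{Closed two-forms on \texorpdfstring{$\sa$}{sA}}\label{sec:full}

Let $A$ be a piecewise domain. We compute the generic rank of $B_\lambda$
on $J$ and then the contribution of $\hh$, which is governed by the
balanced sets.

Put $c_{uv}=\dim e_uAe_v$, $p^-(v)=\dim Ae_v$ and $p^+(v)=\dim e_vA$.
Multiplication by a path is injective. Hence $c_{uv}>0$ exactly when
$u\le v$, and
\begin{equation}\label{eq:monotone}
 c_{uv}\le c_{uw},\qquad c_{wu}\le c_{vu}\qquad\text{whenever }v\le w .
\end{equation}

\begin{proposition}\label{prop:rankJ}
For generic $\lambda$, the form $B_\lambda$ has rank $2\mu(A)-2n$ on $J$.
\end{proposition}
\begin{proof}
Define $\varphi,\psi\colon J\to J^*$ by $\varphi(x)(w)=\lambda(xw)$ and
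$\psi(x)(w)=\lambda(wx)$. These maps are transposes of each other. The form
$\lambda(xw)$ is the direct sum of its restrictions to $Je_v\times e_vJ$,
so both have rank $\mu(A)-n$ by Lemma~\ref{lem:hankel}. By
Lemma~\ref{lem:separation}, their images meet in zero. Hence
$\ker(\varphi-\psi)=\ker\varphi\cap\ker\psi$, and this is the annihilator
of $\operatorname{im}\psi\oplus\operatorname{im}\varphi$.
\end{proof}

\begin{definition}\label{def:balanced}
A nonempty set $X\subseteq Q_0$ is \emph{balanced} if its comparability
graph is connected and
$\sum_{u\notin X}c_{uv}=\sum_{u\notin X}c_{vu}$ for every $v\in X$.
\end{definition}

For incidence algebras these are the connected balanced subsets of
\cite{CollA}, and the next two results are then contained in \cite{CollA}
and \cite[Section 2.2]{CollC}. The conjugation in the first part of the
proof of Proposition~\ref{prop:diagonal} is the one used there.

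\begin{lemma}\label{lem:balanced}
If $X$ is balanced and $u\notin X$, then $c_{uv}$ and $c_{vu}$ are
independent of $v\in X$. The idempotents $e_X$ of the balanced sets are
linearly independent.
\end{lemma}
\begin{proof}
For $v<w$ in $X$, summing \eqref{eq:monotone} over $u\notin X$ gives
\[
 \sum c_{uv}\le\sum c_{uw}=\sum c_{wu}\le\sum c_{vu}=\sum c_{uv}.
\]
So equality holds term by term, and connectedness gives the first
assertion. Write $\alpha(X)$ for the common value of these sums.

Let $v$ be minimal in $X$, and let $X'$ be a balanced set containing $v$.
Then $\alpha(X')\le p^-(v)-1=\alpha(X)$. We claim that $X\subseteq X'$. If
not, some $x\in X\setminus X'$ is comparable with an element of $X'$. By
the first assertion and the minimality of $v$, it lies above all of $X'$.
Every $u\notin X$ above $v$ lies above $x$, hence outside $X'$. Thus
$\alpha(X')\ge c_{vx}+\alpha(X)$, a contradiction.

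Given a nontrivial linear relation among the idempotents, take an
inclusion-maximal $X$ occurring in it. By the claim, no other term involves
$e_v$ for $v$ minimal in $X$, which is impossible.
\end{proof}

\begin{proposition}\label{prop:diagonal}
Let $\lambda$ be generic, and take orthogonal spaces in $A$ with respect to
$B_\lambda$. The projections of $A^\perp$ and of $J^\perp$ to $\hh$ both
equal the span of the $e_X$ with $X$ balanced.
\end{proposition}
\begin{proof}
Let $X$ be balanced. Let $L$ and $U$ be the sets of vertices outside $X$
lying below and above $X$. They are disjoint by Lemma~\ref{lem:balanced}.
The space $M=[e_X,A]=e_LAe_X\oplus e_XAe_U$ therefore satisfies $M^3=0$. On
$M$, the form $B_\lambda$ is made of the pairings
$e_LAe_v\times e_vAe_U$ for $v\in X$. They are square, and nondegenerate by
Lemma~\ref{lem:hankel}. So some $\eta\in M$ satisfies
$\lambda(x+[\eta,x])=0$ for all $x\in M$. For $g=1+\eta$, this says
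$\lambda(gMg^{-1})=0$. Hence $ge_Xg^{-1}$ lies in $A^\perp$, and it
projects to $e_X$.

As $A^\perp\subseteq J^\perp$, it remains to treat $z\in J^\perp$. Write
its projection as $\sum_vh(v)e_v$. We say that $X\subseteq Q_0$ has
property $(*)$ if the following holds. Whenever $D$ is downward closed in
$X$, $U$ is upward closed in $X$, and $v\in X\setminus(D\cap U)$, the
integers
\[
 \sum_{u\in D,\ h(u)=\kappa}c_{uv}\;-\sum_{u\in U,\ h(u)=\kappa}c_{vu}
 \qquad(\kappa\in\kk)
\]
are all nonnegative or all nonpositive.

Every connected component of $Q$ has property $(*)$. Indeed, $z$ acts on
$e_DAe_v$ from the left and on $e_vAe_U$ from the right. The two sums are
the dimensions of the generalized $\kappa$-eigenspaces. Products of
elements $x,y$ of these two spaces lie in $J$, so
$\lambda(zxy)=\lambda(xyz)$. Different generalized eigenspaces are thus
orthogonal for the pairing $\lambda(xy)$. By Lemma~\ref{lem:hankel}, this
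pairing has zero kernel on one side, which gives $(*)$.

We prove by induction on $|X|$ that, if $X$ is balanced and has property
$(*)$, then $h|_X$ is a combination of indicator functions of balanced
subsets of $X$. Applied to the components, this finishes the proof. If
$v<w$ with $v$ minimal and $w$ maximal in $X$, then $D=\{v\}$ and
$U=\{w\}$ give $h(v)=h(w)$. By connectedness, $h$ takes a single value
$\kappa$ on all minimal and maximal elements of $X$.

Let $D_0$ and $U_0$ be the largest downward closed and upward closed
subsets of $X$ on which $h=\kappa$. Put $W=X\setminus(D_0\cup U_0)$, a
proper subset of $X$. For $v\in W$, the elements of $X\setminus W$ below
$v$ lie in $D_0$, and those above $v$ lie in $U_0$. Moreover,
\begin{equation}\label{eq:equal}
 \sum_{u\in D_0}c_{uv}=\sum_{u\in U_0}c_{vu}.
\end{equation}
For suppose that the left side is smaller. Choose $u$ minimal among the
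elements of $X$ with $u\le v$ and $h(u)\ne\kappa$. Then $D=D_0\cup\{u\}$
and $U=U_0$ give a negative integer at $\kappa$ and a positive one at
$h(u)$, contrary to $(*)$. The other inequality is excluded symmetrically.

By \eqref{eq:equal}, each connected component $X'$ of $W$ is balanced. It
has property $(*)$, since replacing $D,U\subseteq X'$ by $D\cup D_0$ and
$U\cup U_0$ changes none of the integers. The induction hypothesis applies
to each $X'$, and $h-\kappa$ vanishes on $X\setminus W$. The assertion for
$X$ follows.
\end{proof}

\begin{theorem}\label{thm:full}
Write $\mu=\mu(A)$ and $k=k(A)$. For generic $\lambda$, the form
$B_\lambda$ has rank $2\mu-n-k$ on $J\times A$ and rank $2\mu-2k$ on $A$.
The largest rank of a closed two-form on $\sa$ is
$2\mu-2\lceil k/2\rceil$. The Lie algebra $\sa$ is symplectic if and only
if $k$ is even and $\dim A=2\mu-k$.
\end{theorem}
\begin{proof}
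The preceding three results give $\dim J^\perp=\dim J-(2\mu-2n)+k$. The
rank on $J\times A$ is therefore $\dim A-\dim J^\perp=2\mu-n-k$. It follows
that
\[
 \dim(J\cap A^\perp)=\dim A-2\mu+k,\qquad \dim A^\perp=\dim A-2\mu+2k .
\]

As in \cite[Theorem 5.1]{Zheng}, the closed forms are the forms
$B_\lambda+\beta$ with $J\subseteq\rad\beta$. Indeed, the adjoint action of
$-\sum_v\tau(v)e_v$ is zero on $\hh$ and diagonalizable with positive
integer eigenvalues on $J$. The components of nonzero weight of a closed
form are exact by Cartan's formula, and the two-forms of weight zero are
the forms $\beta$.

The radical of $B_\lambda+\beta$ contains $J\cap A^\perp$, whose dimension
is smallest for generic $\lambda$. So every closed form has rank at most
$2\mu-k$. By Lemma~\ref{lem:completion}, some closed form has rank at least
$2\mu-k-1$. Ranks are even, which gives the formula. The last assertion
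follows because $2\mu-k\le\dim A$.
\end{proof}

\section{Comparison with the symplectic criteria}\label{sec:comparison}

We specialize Theorem~\ref{thm:full} to $A=\kk Q$, where $p^-(v)$ and
$p^+(v)$ count the paths ending and starting at $v$, including $e_v$. We
then evaluate the forest-matching bound and illustrate both formulas.

\begin{proposition}\label{prop:segments}
The balanced sets of $\kk Q$ are the connected components of $Q$ and the
vertex sets of the paths $v_1\to\cdots\to v_\ell$, with $\ell\ge1$, such
that $p^-(v_1)=p^+(v_\ell)\ge2$ and each arrow of the path is the only one
leaving its source and the only one entering its target.
\end{proposition}
\begin{proof}
These sets are balanced by a direct count. Conversely, let $X$ be balanced.
If $\alpha(X)=0$, it is a component. Suppose $\alpha(X)>0$. By
Lemma~\ref{lem:balanced}, paths between vertices of $X$ stay in $X$, so $X$
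spans a connected subquiver. Let $a$ be an arrow of this subquiver. Equally
many paths from outside $X$ reach $s(a)$ and $t(a)$, so all those reaching
$t(a)$ end with $a$. Any other arrow entering $t(a)$ would give a further
such path. Thus $a$ is the only arrow entering $t(a)$, and dually the only
one leaving $s(a)$. The subquiver is therefore a path of the stated kind.
\end{proof}

The numbers $p^\pm(v)$ are obtained in one pass through the vertices in
each direction. Along a maximal path whose arrows satisfy the last
condition, they change by one at each step. So $\mu$ and $k$ can be
computed in $O(|Q_0|+|Q_1|)$ arithmetic operations.

Recall from \cite[Section 5]{Zheng} that $\gamma(Q)$ is the generic rank of
$B_\lambda$ on $\nq\times\sq$. A forest-matching configuration consists of
disjoint pairs of concatenable paths in $\pp$, together with a set of
further paths $p$ whose edges $\{s(p),t(p)\}$ form a forest on $Q_0$. The
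number $\rho(Q)$ is the largest number of paths used by a configuration.

\begin{theorem}\label{thm:rho}
For every finite acyclic quiver, $\gamma(Q)=\rho(Q)=2\mu-n-k$.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:full} gives the value of $\gamma(Q)$, and
$\gamma(Q)\le\rho(Q)$ is \cite[Theorem 5.8]{Zheng}. We show that every
configuration omits at least $|\pp|-\gamma(Q)=\dim\kk Q-2\mu+k$ paths.

The function $p^--p^+$ increases strictly along arrows, so
$D=\{v\mid p^-(v)\le p^+(v)\}$ is downward closed. Call a path
\emph{crossing} if it starts in $D$ and ends outside $D$. Every other path,
trivial or not, either ends in $D$ or starts outside $D$, and not both. So
there are $\dim\kk Q-\mu$ crossing paths.

Consider the maximal sets $X$ among the balanced sets that are not
components. Write $\ell=|X|$ and $\alpha=\alpha(X)$. The $i$th vertex of
$X$ has $p^-=\alpha+i$ and $p^+=\alpha+\ell+1-i$. Hence $X$ is centered
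where $p^--p^+$ changes sign, and it contains exactly
$\lceil\ell/2\rceil$ balanced sets. It follows from
Proposition~\ref{prop:segments} and Lemma~\ref{lem:balanced} that distinct
sets $X$ are disjoint and that no path joins them. The number of crossing
paths with an end in $X$ is
\[
 \alpha\ell+\lfloor\ell^2/4\rfloor
 =\sum_{v\in X}\min\{p^-(v),p^+(v)\}-\lceil\ell/2\rceil .
\]
Let $V$ be the set of vertices outside all these sets, let
$\mu'=\sum_{v\in V}\min\{p^-(v),p^+(v)\}$, and let $c$ be the number of
components of $Q$. The number of crossing paths with both ends in $V$ is
then $\dim\kk Q-2\mu+k+(\mu'-c)$.

A partner of such a path ends in $V\cap D$ or starts in $V\setminus D$, so
at most $\mu'-|V|$ of them are paired. Since $V$ meets every component, at
most $|V|-c$ of them belong to the forest. At least $\dim\kk Q-2\mu+k$
remain unused.
\end{proof}

\begin{example}
For the directed path with $q$ vertices, $\mu=\lfloor(q+1)^2/4\rfloor$ and
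$k=\lceil q/2\rceil$, so $2\mu-k=\dim\sq$. Thus $\sq$ is symplectic exactly
when $q\equiv0,3\pmod4$, as found in \cite{Zheng}. For an algebra that is
neither a path algebra nor an incidence algebra, take vertices $0,1,2$ and
let $e_iAe_j$ be the space of forms of degree $j-i$ in three variables.
Here $\dim A=15$, $\mu=6$ and $k=2$, so $\sa$ has defect five and index
seven.
\end{example}

\begin{example}
A maximal path of length at least four is an isolated vertex of $\GQ$. This
recovers Zheng's bound on the nilpotency step of a symplectic $\nq$.

Both kinds of singular set are needed in Theorem~\ref{thm:nil}. Let $Q$
consist of an arrow $a$, a bundle $F$ of size three and an arrow $c$, in
this order. Then $\GQ$ has a perfect matching, but $aFc$ is singular for
$C=\pp$, so $\df\nq\ge2$.

Next let $Q$ be the quiver
\[
 \bullet\xrightarrow{\ a\ }\bullet\overset{F}{\rightrightarrows}\bullet
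 \overset{F'}{\rightrightarrows}\bullet\xrightarrow{\ c\ }\bullet ,
\]
which has $26$ non-trivial paths and no odd bundle. Matching the six arrows
with paths of length three, and $FF'$ with $aF\cup F'c$, leaves only six
vertices of $\GQ$ uncovered. However, for $C=\pp\setminus Q_1$ there are
twelve isolated vertices and one component of size eight, in which $FF'$ is
singular. Hence $\df\nq\ge12+2-6=8$.
\end{example}

\begin{remark}
Some hypothesis on the relations is necessary in Theorem~\ref{thm:full}.
For two consecutive arrows with zero product, $\mu=4$ and $k=2$, so the
formula would give rank six in dimension five. Theorem~\ref{thm:nil} is
proved only for quivers without relations. For the radical of a general
piecewise domain, Proposition~\ref{prop:rankJ} gives the largest rank of an
exact form, and we leave that of a closed form open.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Chu}
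B.-Y. Chu, \emph{Symplectic homogeneous spaces},
Trans. Amer. Math. Soc. \textbf{197} (1974), 145--159.

\bibitem{CollA}
V. E. Coll, Jr., \emph{A combinatorial index formula for type A Lie poset
algebras of arbitrary height}, arXiv:2612.02891 (2026).

\bibitem{CollC}
V. E. Coll, Jr., \emph{A combinatorial index formula for type C Lie poset
algebras of arbitrary height}, arXiv:2612.06536 (2026).

\bibitem{CMR}
V. E. Coll, Jr., N. W. Mayers and N. V. Russoniello, \emph{The index of
nilpotent Lie poset algebras}, Linear Algebra Appl. \textbf{605} (2020),
118--129.

\bibitem{Eisenbud}
D. Eisenbud, \emph{Linear sections of determinantal varieties},
Amer. J. Math. \textbf{110} (1988), 541--575.

\bibitem{Flanders}
H. Flanders, \emph{On spaces of linear transformations with bounded rank},
J. London Math. Soc. \textbf{37} (1962), 10--16.

\bibitem{Geelen}
J. F. Geelen, \emph{An algebraic matching algorithm},
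Combinatorica \textbf{20} (2000), 61--70.

\bibitem{GS}
R. Gordon and L. W. Small, \emph{Piecewise domains},
J. Algebra \textbf{23} (1972), 553--564.

\bibitem{LP}
L. Lov\'asz and M. D. Plummer, \emph{Matching Theory},
North-Holland, Amsterdam, 1986.

\bibitem{Mizoguchi}
F. Mizoguchi, \emph{Two-step nilpotent Lie algebras obtained by quivers and
geometric structures}, arXiv:2610.25883 (2026).

\bibitem{MT}
F. Mizoguchi and H. Tamaru, \emph{Nilpotent Lie algebras obtained by
quivers and Ricci solitons}, arXiv preprint (2024).

\bibitem{PT}
H. Pouseele and P. Tirao, \emph{Compact symplectic nilmanifolds associated
with graphs}, J. Pure Appl. Algebra \textbf{213} (2009), 1788--1794.

\bibitem{Zheng}
Y. Zheng, \emph{Symplectic Lie groups and nilmanifolds associated with
acyclic quivers}, arXiv:2610.23794 (2026).

\end{thebibliography}

\end{document}
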